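\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},topsep=2pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{mainremark}[maintheorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Xad}{X_{\mathrm{ad}}}
\newcommand{\Tad}{\mathbf{T}_{\mathrm{ad}}}
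\newcommand{\WW}{\widetilde{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Or}{\mathrm{O}}

\begin{document}

\begin{center}
{\LARGE\textbf{Shintani descent, almost simple groups\\[4pt] and derangements}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a finite transitive permutation group $G$, let $\delta(G)$ be the proportion of elements that have no fixed point. Fulman and Guralnick proved the Boston--Shalev conjecture, which states that $\delta(G)$ is bounded away from zero when $G$ is simple, and they observed that this is false for almost simple groups. In this paper, we determine the primitive actions of almost simple groups in which it can fail. Apart from two families of rank one, the point stabiliser is a subfield subgroup or contains the subgroup $N$ of the $BN$-pair (or, for twisted groups, a specified subgroup of $N$). All of these cases occur. For classical groups of large dimension, there are exactly ten families besides the subfield subgroups, and they include subspace actions. The main tool is Shintani descent, which lets us study a random element in any coset of the socle through a finite extension of a Weyl group.
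\end{abstract}

\section{Introduction}\label{s:intro}

By a theorem of Jordan, every nontrivial finite transitive permutation group contains a \emph{derangement}, that is, an element with no fixed points. The question of how many derangements there are has a long history, partly because the Chebotarev density theorem turns it into a question about primes in number fields and about images of maps between curves (see \cite{GW} and the survey \cite{HarperSurvey}).

\begin{definition*}
Let $G$ be a finite transitive permutation group. For a nonempty subset $C \subseteq G$, we write $\delta(C)$ for the proportion of elements of $C$ that are derangements.
\end{definition*}

Boston et al.\ \cite{Boston} and Shalev conjectured that there is an absolute constant $\delta_0 > 0$ such that $\delta(T) \geq \delta_0$ for every finite simple transitive group $T$. Fulman and Guralnick proved this in the series of papers \cite{FG03,FG12,FG17,FG18}. They also pointed out that the statement does not extend to almost simple primitive groups. For such a group of degree $d$, their theorem gives a lower bound of order $1/\log d$, and there are examples of this order (see \cite{FG03,FG18} and Example~\ref{ex:subfield}). By contrast, Eberhard and Garzoni \cite{EG} proved that the analogous statement for proportions of conjugacy classes holds for all almost simple primitive groups of Lie type. Cosets of the socle that contain no derangements at all were studied by Guralnick, M\"uller and Saxl \cite{GMS}, and their examples include subfield subgroups and torus normalisers in groups of small rank.

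This leaves the problem of deciding in which primitive actions of almost simple groups the Boston--Shalev bound can fail. To our knowledge, this has remained open even for groups of bounded rank, and we settle it here.

We need one piece of notation. Let $T$ be a finite simple group of Lie type over $\F_q$, where $q=p^f$, and assume that $T$ is not a Suzuki or Ree group. Write $T = X_\sigma/Z(X_\sigma)$, where $X$ is a simply connected simple algebraic group and $\sigma = \gamma\varphi^f$ for the standard Frobenius endomorphism $\varphi$ and a standard graph automorphism $\gamma$ (possibly trivial). Let $\bT$ be the standard maximal torus of $X$, and let
\[
N^* = \text{the image in $T$ of $\{ y \in X_\sigma \mid \text{$y$ normalises the coset $C_{\bT}(\gamma)\gamma$} \}$}.
\]
If $T$ is untwisted, then $N^*$ is simply the monomial subgroup $N$ of the $BN$-pair, namely the image of $N_{X_\sigma}(\bT)$. In general, $N^* \leq N$.

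\begin{maintheorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a finite almost simple primitive permutation group with socle $T$ and point stabiliser $H$. Then $\delta(G) \geq c$, unless $T$ has Lie type and one of the following holds
\begin{enumerate}
\item $H$ is a subfield subgroup
\item $T$ is not a Suzuki or Ree group and $H$ contains an $\Aut(T)$-conjugate of $N^*$
\item $q$ is even and either $T = \PSL_2(q)$ and $H \cap T = D_{2(q+1)}$, or $T = {}^2B_2(q)$ and $H \cap T = (q \pm \sqrt{2q}+1){:}4$ has order divisible by $5$.
\end{enumerate}
\end{maintheorem}

For classical groups of large dimension, we obtain an explicit list. Here the type of a subgroup is meant in the sense of \cite{KL}.

\begin{maintheorem}\label{thm:classical}
There are absolute constants $c>0$ and $n_0$ such that if $T$ is classical of dimension at least $n_0$, then $\delta(G) \geq c$ unless $H$ is a subfield subgroup or appears in Table~\ref{tab:classical}.
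\end{maintheorem}

\begin{table}[ht]
\centering
\caption{The actions in Theorem~\ref{thm:classical}}\label{tab:classical}
\vspace{4pt}
\begin{tabular}{lll}
\hline
$T$ & type of $H$ & conditions \\
\hline
$\PSL_n(q)$        & $\GL_1(q) \wr S_n$                    & \\
$\PSU_{2m}(q)$     & $\GU_2(q) \wr S_m$                    & \\
                   & $\Sp_{2m}(q)$                         & $q$ even \\
$\PSU_{2m+1}(q)$   & $\GU_1(q) \times \GU_{2m}(q)$         & \\
$\PSp_{2m}(q)$     & $\Sp_2(q) \wr S_m$                    & \\
                   & $\Or^+_{2m}(q)$                       & $q$ even \\
$\Omega_{2m+1}(q)$ & $\Or_1(q) \times \Or^+_{2m}(q)$       & $q$ odd \\
$\POm^+_{2m}(q)$   & $\Or^+_2(q) \wr S_m$                  & \\
$\POm^-_{2m}(q)$   & $\Or^-_2(q) \times \Or^+_{2m-2}(q)$   & \\
                   & stabiliser of a nonsingular $1$-space & \\
\hline
\end{tabular}
\end{table}

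Cases~(i) and~(iii) of Theorem~\ref{thm:main} are needed because of the known construction in Example~\ref{ex:subfield}. Our third result shows that case~(ii) is needed too, for every Lie type that it allows and in every characteristic.

\begin{maintheorem}\label{thm:examples}
Assume that $T$ is not a Suzuki or Ree group and write $\sigma = \gamma\xi^E$, where $\xi$ is a power of $\varphi$, or of the exceptional isogeny of $X$ if there is one. Let $G = \< T, \xi \>$ act on the cosets of a maximal subgroup containing $\< N^*, \xi \>$. There are positive integers $w$ and $C$, depending only on the root system of $X$, such that if $w^{k+1}$ divides $E$ for some $k \geq 1$, then
\[
\delta(G) \leq \frac{1}{2^k} + \frac{C}{q^{1/E}-1}.
\]
\end{maintheorem}

\begin{mainremark}
Let us make some comments on these results.
\begin{enumerate}
\item Theorem~\ref{thm:examples} applies to every row of Table~\ref{tab:classical} (see Lemma~\ref{lem:table}), so no row can be removed. For instance, the Boston--Shalev bound fails for almost simple symplectic groups in characteristic two acting on quadratic forms of plus type, while in large dimension it holds for forms of minus type.
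\item If $T$ is untwisted of type $A$, $D$ or $E$, then case~(ii) of Theorem~\ref{thm:main} can be replaced by the condition that $H \cap T$ is conjugate to $N$ (see Remark~\ref{rem:simply_laced}).
\item Our results classify the actions in which $\delta(G)$ can be small. Within one of these families, $\delta(G)$ also depends on $G/T$, since $\delta(G) \geq \delta_0/|G:T|$, and we do not evaluate it for every $G$.
\item The proofs use the classification of finite simple groups. They proceed by contradiction and give no explicit value for $c$.
\end{enumerate}
\end{mainremark}

The key tool is Shintani descent, in the general form that Harper \cite{Harper}, following Deshpande \cite{Deshpande}, developed to study the spread of almost simple groups. The idea is to regard an element $g$ in a coset of $T$ as one member of a commuting pair $(\sigma,g)$, and then to let the two members exchange roles. This preserves centralisers, so it preserves the distribution of a random element, and it preserves the geometric structures that $g$ fixes. The generality of \cite{Harper} matters here. For twisted groups, almost all cosets of $T$ in $G$ may descend to cosets of a graph automorphism, and these give five of the ten rows of Table~\ref{tab:classical}.

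We combine this with two older ideas. Fulman and Guralnick \cite{FG03,FG17} compare regular semisimple elements with elements of the Weyl group, and we extend this comparison to arbitrary cosets. Guralnick, M\"uller and Saxl \cite{GMS} use the fact that in a coset with no derangements every element has a unique fixed point, which its centraliser must also fix. We use an approximate version of this. If $\delta(G)$ is small, then in a suitable coset we find an element of prescribed type that has a unique fixed point, and its centraliser is large enough to identify $H$.

\medskip
\noindent\textbf{\emph{Organisation.}} Section~\ref{s:shintani} sets up Shintani descent and counts regular elements in cosets. Groups of bounded rank are treated in Section~\ref{s:bounded} and classical groups of large dimension in Section~\ref{s:classical}, where the proofs of Theorems~\ref{thm:main} and~\ref{thm:classical} are completed. Section~\ref{s:examples} contains the proof of Theorem~\ref{thm:examples}.

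\medskip
\noindent\textbf{\emph{Notation.}} We follow \cite{GLS,KL} for groups of Lie type. We write $Y_\alpha$ for the fixed points of an automorphism $\alpha$ of a group $Y$. A finite subgroup $J$ of an adjoint simple algebraic group is a \emph{subfield group} if $K' \leq J \leq K$, where $K$ is the group of fixed points of a Steinberg endomorphism, and $H$ is a \emph{subfield subgroup} if $H \cap T$ is a subfield group. This includes twisted subgroups such as $\PSU_n(q^{1/2}) < \PSL_n(q)$.

\section{Shintani descent}\label{s:shintani}

\subsection{Commuting pairs}

Let $X$ be a simply connected simple algebraic group over $\overline{\F}_p$, and let its adjoint quotient $\Xad$ act on $X$ by conjugation. Fix a pinning of $X$, with maximal torus $\bT$ and Weyl group $W$, and let $\Tad$ be the image of $\bT$ in $\Xad$. Let $\Sigma$ be the group of abstract automorphisms of $X$ generated by $\varphi$, the standard graph automorphisms and, when it exists, the exceptional isogeny $\psi$ with $\psi^2 = \varphi$. There is a homomorphism $\deg\colon \Xad\Sigma \to \frac{1}{2}\mathbb{Z}$ with $\deg\varphi = 1$ that vanishes on $\Xad$ and on graph automorphisms. The elements of positive degree are Steinberg endomorphisms.

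Let $T = X_\sigma/Z(X_\sigma)$ be simple, where either $\sigma = \gamma\varphi^f$, or $\sigma = \psi^f$ with $f$ odd. Write $q=p^f$. Every coset of $T$ in $\Aut(T)$ is represented by an element $x \in \Tad\Sigma$ that commutes with $\sigma$ \cite[Theorem~2.5.1]{GLS}. Fix such an $x$.

Let $L$ be the free abelian group with basis $\sigma,x$, acting on $X$ (perhaps unfaithfully). Choose a second basis $\tau,\rho$ of $L$ with $\deg\tau > 0$ and $\deg\rho = 0$, and write
\[
q_0 = p^{\deg\tau}, \qquad e = \deg\sigma/\deg\tau.
\]
Thus $\sigma \in \tau^e\<\rho\>$. We work in the semidirect product $X{:}L$. The natural map $X_\sigma x \to Tx$ has fibres of equal size, so proportions can be computed in either coset.

For $g \in X_\sigma x$, the group $\<\sigma,g\>$ is a complement to $X$ in $X{:}L$. Let $\alpha$ and $\beta$ be its elements in $X\tau$ and $X\rho$, respectively. We call $(\alpha,\beta)$ the \emph{descent} of $g$. The following is the version of \cite[Theorem~2.1]{Harper} that we need.

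\begin{theorem}\label{thm:shintani}
The map $g \mapsto (\alpha,\beta)$ induces a bijection from the $X_\sigma$-classes in $X_\sigma x$ to the $X$-orbits of commuting pairs in $X\tau \times X\rho$. Moreover, $C_{X_\sigma}(g) = C_X(\alpha) \cap C_X(\beta)$, so the class of $g$ makes up a proportion $|C_X(\alpha) \cap C_X(\beta)|^{-1}$ of $X_\sigma x$.
\end{theorem}

\begin{proof}
The commuting pairs in $X\tau \times X\rho$ correspond to the complements to $X$ in $X{:}L$. By the Lang--Steinberg theorem, every complement is $X$-conjugate to one that contains $\sigma$. These are the groups $\<\sigma,g\>$ with $g \in X_\sigma x$, and an element of $X$ that conjugates one of them to another lies in $X_\sigma$. The claim about centralisers holds since $\<\sigma,g\> = \<\alpha,\beta\>$.
\end{proof}

Applying the Lang--Steinberg theorem to $\tau$ instead of $\sigma$ identifies the same orbits with the $X_\tau$-classes in $X_\tau\rho$, and this gives the usual Shintani map.

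\subsection{Regular elements}

Let $h \in \{1,2,3\}$ be the order of $\rho$ on $\bT$, and define
\[
\bS = C_{\bT}(\rho), \qquad M = N_X(\bS\rho), \qquad \WW = M/\bS.
\]
If $h=1$, then $\bS = \bT$ and $\WW = W$.

\begin{lemma}\label{lem:weyl}
The following hold.
\begin{enumerate}
\item $\bS$ is a torus on which no root is trivial.
\item $\WW$ is finite and maps onto $C_W(\rho)$, with abelian kernel of exponent dividing $h$.
\item If $\rho$ acts as an element of $\Sigma$, then $\varphi^2$ acts trivially on $\WW$.
\end{enumerate}
\end{lemma}

\begin{proof}
The simple coroots form a basis for the cocharacters of $\bT$, and $\rho$ permutes them. Hence $\bS$ is connected and contains the image of the sum of the positive coroots, which gives (i).

Consequently, $C_X(\bS) = \bT$ and $M \leq N_X(\bT)$, and the image of $M$ in $W$ centralises $\rho$. Conversely, a lift of an element of $C_W(\rho)$ conjugates $\bS\rho$ to $\bS y\rho$ for some $y \in \bT$, and this coset is $\bT$-conjugate to $\bS\rho$ as $\bT = \bS[\bT,\rho]$. The kernel of $\WW \to C_W(\rho)$ is $C_{\bT/\bS}(\rho)$. It has exponent dividing $h$ because $yy^\rho \cdots y^{\rho^{h-1}} \in \bS$ for all $y \in \bT$. This proves (ii).

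In (iii), the standard lifts of the elements of $C_W(\rho)$ are fixed by $\rho$ and $\varphi$. The kernel in (ii) is a $p'$-group of exponent at most $3$ on which $\varphi$ acts as the $p$th power map, so $\varphi^2$ fixes it pointwise.
\end{proof}

\begin{definition}
An element $\beta \in \bS\rho$ is \emph{regular} if $C_X(\beta) = \bS$. An element $g \in X_\sigma x$ is \emph{regular of type} $u \in \WW$ if its descent is $X$-conjugate to a pair $(\alpha,\beta)$ where $\alpha \in u\tau$ and $\beta \in \bS\rho$ is regular.
\end{definition}

Let $u \in \WW$ and $\alpha \in u\tau$. By the Lang--Steinberg theorem, $\alpha$ is unique up to $\bS$-conjugacy, and the elements of $\bS\rho$ that commute with $\alpha$ form a coset of $\bS_\alpha$. Let $r(u)$ be the proportion of regular elements in this coset. For a character $\chi$ of $\bS$, let $|\chi|_\alpha$ be the order of its restriction to $\bS_\alpha$.

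On the character lattice of $\bS$, the map $\alpha$ acts as $q_0\theta$, where $\theta$ is an isometry of a Euclidean norm. We fix this norm, depending only on the root system and the action of $\rho$ on it, so that nonzero characters have norm at least $1$.

\begin{proposition}\label{prop:count}
The following hold.
\begin{enumerate}
\item Let $U \subseteq \WW$ be such that $U\tau$ is invariant under conjugation by $\WW$. Then the proportion of elements of $X_\sigma x$ that are regular with type in $U$ is $|\WW|^{-1}\sum_{u \in U} r(u)$.
\item We have $1-r(u) \leq 3\sum_a |a|_\alpha^{-1}$, where $a$ runs over the roots of $X$.
\item If $\chi \neq 0$, then $|\chi|_\alpha \geq (q_0-1)/\|\chi\|$. In particular, $r(u) \geq 1 - C/(q_0-1)$ for a constant $C$ that depends only on the root system.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\beta \in \bS\rho$ is regular, then $\bS\rho = C_X(\beta)\beta$ is determined by $\beta$. Therefore, any element of $X$ that conjugates $\beta$ to a regular element of $\bS\rho$ lies in $M$, and any element of $X\tau$ that commutes with $\beta$ lies in $M\tau$. By Theorem~\ref{thm:shintani}, the regular classes in $X_\sigma x$ correspond to the $M$-orbits of commuting pairs $(\alpha,\beta) \in M\tau \times \bS\rho$ with $\beta$ regular. Such a pair has stabiliser $\bS_\alpha \leq \bS$. Hence its $M$-orbit is a union of $|\WW|$ orbits of $\bS$, and the corresponding class makes up a proportion $|\bS_\alpha|^{-1}$ of $X_\sigma x$. For a given $u$, there are $r(u)|\bS_\alpha|$ orbits of $\bS$ on the pairs with $\alpha \in u\tau$. This proves (i).

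For (ii), note that $\beta^h$ acts on $X$ as an element of $\Tad$. If no root is trivial on this element, then its centraliser in $X$ is $\bT$, by Steinberg's connectedness theorem \cite[Theorem~8.1]{Steinberg}, so $C_X(\beta) = C_{\bT}(\rho) = \bS$. Replacing $\beta$ by $s\beta$ with $s \in \bS_\alpha$ multiplies the element by $s^h$. Thus a given root $a$ is trivial on it for at most a proportion $h/|a|_\alpha$ of the choices of $\beta$.

For (iii), the characters that are trivial on $\bS_\alpha$ form the image of $q_0\theta-1$, and the nonzero characters in this image have norm at least $q_0-1$. The last claim now follows from (ii) and Lemma~\ref{lem:weyl}(i).
\end{proof}

When studying a regular element $g$ of type $u$, we conjugate $\<\sigma,g\>$ by an element of $X$ so that $\alpha \in u\tau$ and $\beta \in \bS\rho$, and we keep the names $\sigma$ and $g$. We then say that $g$ is in \emph{standard position}. In this case, $C_{X_\sigma}(g) = \bS_\alpha$, and $\sigma$ normalises $\bS$ and acts on its characters as $(q_0\theta)^e$. If $u=1$, then the new $\sigma$ lies in the original coset $\bS\sigma$. After a further conjugation by an element of $\bS$, we may therefore assume that $\sigma$ is unchanged and $g \in \bS_\sigma x$.

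\subsection{Unique fixed points}

Let $G$ be an almost simple primitive group on $\Omega$ with socle $T$, and assume that $Tx \subseteq G$. Then $X_\sigma$ acts transitively on $\Omega$ via $T$.

\begin{lemma}\label{lem:unique}
The proportion of elements of $Tx$ that do not have exactly one fixed point is at most $2\delta(Tx)$.
\end{lemma}

\begin{proof}
Each point is fixed by $|T|/|\Omega|$ elements of $Tx$, so the average number of fixed points of an element of $Tx$ is $1$. Hence there are at least as many derangements in $Tx$ as there are elements with two or more fixed points.
\end{proof}

\begin{lemma}\label{lem:normaliser}
Assume that $g \in X_\sigma x$ has a unique fixed point $\omega$.
\begin{enumerate}
\item The group $C_{X_\sigma}(g)$ fixes $\omega$.
\item Assume also that $g$ is regular, in standard position, and that $\bS_\sigma$ fixes $\omega$. Then every $y \in N_{X_\sigma}(\bS)$ with $[y,g] \in \bS$ fixes $\omega$.
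\end{enumerate}
\end{lemma}

\begin{proof}
For $y \in X_\sigma$, the only fixed point of $g^y$ is $\omega^y$. In (i) we have $g^y = g$, and in (ii) we have $g^y \in \bS_\sigma g$. In both cases $g^y$ fixes $\omega$, so $\omega^y = \omega$.
\end{proof}

We will repeatedly use the following observation. If $T \leq G_1 \leq G$, then $\delta(G_1) \leq |G:G_1|\,\delta(G)$, and some coset $Tx$ in $G_1$ satisfies $\delta(Tx) \leq \delta(G_1)$. In particular, the theorem of Fulman and Guralnick \cite[Theorem~1.1]{FG18} gives
\begin{equation}\label{eq:index}
\delta(G) \geq \delta_0/|G:T|.
\end{equation}

\section{Groups of bounded rank}\label{s:bounded}

Throughout Sections~\ref{s:bounded} and~\ref{s:classical}, $G$ runs through a sequence of almost simple primitive groups of Lie type with $\delta(G) \to 0$, and we suppress the index. By \eqref{eq:index}, $|G:T| \to \infty$. In this section we prove the following.

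\begin{proposition}\label{prop:bounded}
If the rank of $T$ is bounded, then infinitely many groups in the sequence satisfy one of \textup{(i)--(iii)} in Theorem~\ref{thm:main}.
\end{proposition}

We may assume that the Lie type of $T$ is fixed. We need two results on finite subgroups of algebraic groups. The first is \cite[Theorem~1]{BGL} and the second is \cite[Theorem~0.5]{LP}.

\begin{theorem}\label{thm:bgl}
Let $\lambda$ be a Steinberg endomorphism of $\Xad$ such that $K = O^{p'}((\Xad)_\lambda)$ is not $\PSL_2(2)$, $\PSL_2(3)$ or ${}^2B_2(2)$. If $J \leq \Xad$ is finite and contains $K$, then $O^{p'}((\Xad)_{\lambda^j}) \leq J \leq (\Xad)_{\lambda^j}$ for some $j \geq 1$.
\end{theorem}

\begin{theorem}\label{thm:lp}
There is a representation over $\mathbb{Z}$ of the adjoint Chevalley group scheme, depending only on the root system, such that the resulting $\Xad$-module $R$ has the following property. If $J \leq \Xad$ is finite and every $J$-invariant subspace of $R$ is $\Xad$-invariant, then $J$ is a subfield group.
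\end{theorem}

We begin by choosing a coset.

\begin{lemma}\label{lem:coset}
After passing to a subsequence, there is $x \in \<\varphi^2\>$ such that $Tx \subseteq G$, $\delta(Tx) \to 0$ and one of the following holds
\begin{enumerate}
\item $q_0 \to \infty$
\item $q_0$ is constant and $\rho$ acts trivially on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_1 = G \cap T\<\varphi^2\>$ has bounded index in $G$, so $\delta(G_1) \to 0$. For $x \in \<\varphi^2\>$, the element $\rho$ acts as a generator of the torsion subgroup of $\<\sigma,x\> \leq \Sigma$. This subgroup is trivial unless $\sigma = \gamma\varphi^f$ with $\gamma \neq 1$, in which case it is $1$ or $\<\gamma\>$. We may therefore assume that $\gamma$ has order $t \in \{2,3\}$. Let $t^v$ be the largest power of $t$ that divides the order of the cyclic group $G_1/T$.

If $v$ is bounded, then choose $Tx$ in the subgroup of $G_1/T$ of index $t^v$. Now $x$ induces an automorphism of $T$ of order prime to $t$, so $\gamma \notin \<\sigma,x\>$ and $\rho$ acts trivially. Hence (i) or (ii) holds on a subsequence.

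Otherwise, we may assume that $v \to \infty$. Choose $j \leq v$ tending to infinity so slowly that $t^j\delta(G_1) \to 0$, and choose $Tx$ in the subgroup of index $t^j$. Then we can take $x = \varphi^i$ where $t^j$ divides $i$. Since $\varphi$ has order $tf$ on $T$, we see that $t^{j-1}$ divides $\gcd(f,i) = \deg\tau$, so (i) holds.
\end{proof}

When $q_0$ is large, a subgroup that contains $\bS_\alpha$ must usually contain the larger group $\bS_\sigma$.

\begin{lemma}\label{lem:torus}
Assume that $H$ is not a subfield subgroup and that $q_0$ is sufficiently large. Let $g$ be regular, in standard position, with a unique fixed point $\omega$. Then $\bS_\sigma$ fixes $\omega$.
\end{lemma}

\begin{proof}
We may assume that $H = G_\omega$. Write $H_0 = H \cap T \leq \Xad$, and let $Y$ be the group of elements of $\Xad$ that stabilise every $H_0$-invariant subspace of every twist of $R$ by an element of $\Sigma$. Then $Y$ is closed and contains $H_0$, and $Y \neq \Xad$ by Theorem~\ref{thm:lp}. Every automorphism of $T$ is induced by an element of $\Xad\Sigma$, and these elements permute the twists of $R$ up to isomorphism. Hence $H$ normalises $Y \cap T$.

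Since $R$ is defined over $\F_p$, twisting by $\varphi$ imposes no new condition. Thus $Y$ is defined by boundedly many modules, whose weights have bounded norm. By Proposition~\ref{prop:count}(iii), distinct weights of $\bS$ on any of these modules have distinct restrictions to $\bS_\alpha$, so $\bS_\alpha$ and $\bS$ have the same invariant subspaces. By Lemma~\ref{lem:normaliser}(i), $H_0$ contains the image of $\bS_\alpha$. Therefore, $Y$ contains the image of $\bS$.

Suppose that $T \leq Y$. Then $T$ lies in arbitrarily large finite subgroups of $Y$, so Theorem~\ref{thm:bgl} shows that $Y$ contains $O^{p'}((\Xad)_{\sigma^j})$ for infinitely many $j$. The union of these groups is dense in $\Xad$, which is a contradiction. Thus $Y \cap T$ is a proper $H$-invariant subgroup of $T$ that contains $H_0$. The maximality of $H$ gives $Y \cap T = H_0$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
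Assume that $H$ is not a subfield subgroup, and choose $x$ as in Lemma~\ref{lem:coset}.

\smallskip
\noindent\emph{\textbf{Case 1.} $q_0$ is constant and $\rho$ acts trivially.}

Here $C_{X_\sigma}(x) = X_\tau$, so the class of $x$ makes up a proportion $|X_\tau|^{-1}$ of $X_\sigma x$, which is bounded away from zero. By Lemmas~\ref{lem:unique} and~\ref{lem:normaliser}(i), a conjugate of $H \cap T$ eventually contains the image $K = O^{p'}((\Xad)_\tau)$ of $X_\tau$. By Theorem~\ref{thm:bgl}, $K$ is $\PSL_2(2)$, $\PSL_2(3)$ or ${}^2B_2(2)$. Accordingly, $T$ is $\PSL_2(2^f)$, $\PSL_2(3^f)$ or ${}^2B_2(2^f)$, with $f \to \infty$.

We now consult the lists of maximal subgroups in \cite[Tables~8.1, 8.2 and~8.16]{BHR}. In $\PSL_2(3^f)$ with $f$ large, only subfield subgroups contain $K \cong A_4$. In $\PSL_2(2^f)$, the group $H \cap T$ is $N = D_{2(q-1)}$ or $D_{2(q+1)}$. In ${}^2B_2(2^f)$, it is $(q \pm \sqrt{2q}+1){:}4$ and its order is divisible by $5$. So (ii) or (iii) of Theorem~\ref{thm:main} holds.

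\smallskip
\noindent\emph{\textbf{Case 2.} $q_0 \to \infty$.}

By Proposition~\ref{prop:count}, the regular elements of any given type $u$ eventually make up a proportion at least $1/(2|\WW|)$ of $X_\sigma x$. By Lemma~\ref{lem:unique}, one of them, say $g$, has a unique fixed point. Lemmas~\ref{lem:torus} and~\ref{lem:normaliser}(ii) now show that, with $g$ in standard position, a point stabiliser contains the image of
\begin{equation}\label{eq:overgroup}
\{ y \in N_{X_\sigma}(\bS) \mid [y,g] \in \bS \}.
\end{equation}

First take $u=1$, so $\sigma$ is unchanged and $g \in \bS_\sigma x$. Since $x \in \<\varphi^2\>$ acts trivially on $\WW$, the group in \eqref{eq:overgroup} contains $M_\sigma$. If $\rho$ acts trivially, then the image of $M_\sigma$ is $N$. Otherwise, $\rho$ acts as $\gamma^{\pm1}$ and the image is $N^*$. Therefore, (ii) of Theorem~\ref{thm:main} holds unless $T$ is a Suzuki or Ree group.

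It remains to rule out $T = {}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$. Here $\rho$ acts trivially, $\bS = \bT$ and $e$ is odd, and we have just shown that $q-1$ divides $|H \cap T|$. Choose $u$ so that $\theta$ has characteristic polynomial
\[
z^2+\sqrt{2}z+1, \qquad z^2+1, \qquad (z^2+\sqrt{2}z+1)^2,
\]
respectively. Then $\theta$ has order $8$, $4$ or $8$, so $\<\theta^e\> = \<\theta\>$. Thus every element of $W$ that commutes with $\sigma$ also commutes with $g$, and the group in \eqref{eq:overgroup} is the full normaliser $N_{X_\sigma}(\bT)$. It has order
\[
4(q \pm \sqrt{2q}+1), \qquad 6(q+1), \qquad 96(q \pm \sqrt{2q}+1)^2,
\]
respectively, and for large $q$ it is maximal in $T$ (see \cite[Tables~8.16 and~8.43]{BHR} and \cite{Malle}). Hence it is conjugate to $H \cap T$. This is impossible, since its order is not divisible by $q-1$.
\end{proof}

\begin{remark}\label{rem:simply_laced}
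Assume that $T$ is untwisted of type $A$, $D$ or $E$. In Case~2 with $u=1$, the proper closed subgroup $Y$ from Lemma~\ref{lem:torus} contains $\Tad$ and $N$. Since $W$ is transitive on the roots, $Y^\circ = \Tad$ and so $H \cap T = N$. In large dimension, the same conclusion follows from Table~\ref{tab:classical}.
\end{remark}

\section{Classical groups of large dimension}\label{s:classical}

Now assume that $T$ is classical with natural module $V$ of dimension $n$, and that $n \to \infty$. We regard $\Omega_{2m+1}(2^f)$ as a symplectic group. Write $\V = V \otimes \overline{\F}_p$.

\begin{proposition}\label{prop:classical}
For infinitely many groups in the sequence, $H$ is a subfield subgroup or appears in Table~\ref{tab:classical}.
\end{proposition}

\subsection{Weights and cycles}

The group $T\Tad\<\varphi\>$ meets $\Aut(T)$ in a subgroup of index at most two. Therefore, we may choose $x \in \Tad\<\varphi\>$ with $Tx \subseteq G$ and $\delta(Tx) \to 0$. If $\rho \in \Tad$, we say that the coset is \emph{inner}. Otherwise, $T$ is twisted and $\rho \in \Tad\gamma$, and we say that it is \emph{outer}. In the outer case, replacing $\tau$ by $\tau\rho$ if necessary, we take $\tau \in \Tad\<\varphi\>$.

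Let $\V_\chi$ be the $\chi$-weight space of $\bS$ on $\V$. For $\chi \neq 0$, it has dimension at most one. We distinguish two cases, and in both we write $I = \{1,\dots,m\}$.

\smallskip
\noindent\emph{\textbf{Case L.} $T = \PSL^\varepsilon_n(q)$ and the coset is inner.} Here $m=n$, the weights are $\chi_1,\dots,\chi_m$, and $\theta = \varepsilon\pi$ for a permutation $\pi \in S_m$.

\smallskip
\noindent\emph{\textbf{Case S.} All other cosets.} Here the nonzero weights are $\pm\chi_1,\dots,\pm\chi_m$, and $\theta$ is a signed permutation, with underlying permutation $\pi \in S_m$. The space $\V_0$ has dimension $1$ if $n$ is odd, dimension $2$ for outer cosets of $\POm^-_{2m+2}(q)$, and dimension $0$ otherwise.

\smallskip
If $u \in \WW$ is uniformly random, then by Lemma~\ref{lem:weyl}(ii), so is $\pi \in S_m$. In Case~S, $\theta$ is uniform on the group of all signed permutations, except for inner cosets of $\POm^\pm_{2m}(q)$, where the parity of the number of sign changes is fixed.

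A \emph{cycle} means an orbit of $\pi$ on $I$. We call the cycle containing $i$ \emph{negative} if the $\theta$-orbit of $\chi_i$ contains $-\chi_i$, and \emph{positive} otherwise. For example, in Case~L with $\varepsilon=-$, the positive cycles are those of even length.

\begin{lemma}\label{lem:elements}
Let $\Delta$ be a cycle of length $d > 100$. There is $s_\Delta \in \bS_\alpha$ such that
\begin{enumerate}
\item $\chi_i(s_\Delta) = 1$ for all $i \notin \Delta$
\item if $\chi$ and $\chi'$ are distinct weights of $\V$ with $\chi = \pm\chi_i$ for some $i \in \Delta$, then $\chi(s_\Delta)/\chi'(s_\Delta)$ has order at least $2^{d/3}$
\item in Case~L, the set of eigenvalues of $s_\Delta$ is not closed under inversion.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following fact. Let $0<j<d$, and let $b$ be a positive integer dividing both $q_0^d \pm 1$ and $q_0^j \pm 1$, for any choice of signs. Then $b$ also divides one of $q_0^{d-j} \pm 1$, so $b \leq q_0^{d/2}+1$.

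In Case~L, write $\nu = \varepsilon q_0$ and let $\lambda$ have order $|\nu^d-1|/|\nu-1|$. Let $s_\Delta$ have the eigenvalues $\lambda^{\nu^j}$, for $0 \leq j < d$, in the appropriate order along $\Delta$, and let it be trivial on the other weight spaces. It has determinant $1$ and is fixed by $\alpha$. By the above fact, $\lambda$, each $\lambda^{\nu^i+\nu^j}$, and each $\lambda^{\nu^i-\nu^j}$ with $i \neq j$ all have order at least $(q_0^{d/2}-1)/(q_0+1) \geq 2^{d/3}$.

In Case~S, let $\lambda$ have order $q_0^d-1$ if $\Delta$ is positive and $q_0^d+1$ if $\Delta$ is negative. The image of $\bS$ in $\GL(\V)$ contains an $\alpha$-fixed element that has the eigenvalues $\lambda^{\pm q_0^j}$ along $\Delta$ and is trivial elsewhere. The kernel of $\bS$ on $\V$ has order at most two, so the square $s_\Delta$ of a preimage lies in $\bS_\alpha$. The ratios in (ii) have order at least $(q_0^{d/2}-1)/4 \geq 2^{d/3}$.
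\end{proof}

\subsection{Choosing an element}

By Aschbacher's theorem \cite{Aschbacher}, in the form given in \cite{KL}, either $H$ is a subfield subgroup or one of the following holds.
\begin{enumerate}[(a)]
\item The semilinear elements of $H$ stabilise a subspace $U$ of $V$ of dimension $k \leq n/2$. If $T \neq \PSL_n(q)$, then $U$ is nondegenerate, totally singular or a nonsingular $1$-space.
\item $H$ is an imprimitive or field extension subgroup. Then its semilinear elements preserve a decomposition of $\V$ into at least two \emph{blocks}, all of the same dimension $k$.
\item $H \cap T$ is the stabiliser of a form up to scalars. Either $T = \PSL^\varepsilon_n(q)$ and the form is symplectic or symmetric (the latter only for odd $q$), or $T = \Sp_n(q)$ with $q$ even and the form is quadratic.
\item $H$ is a tensor product subgroup, a tensor-induced subgroup, a symplectic-type normaliser or a member of the class $\mathcal{S}$.
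\end{enumerate}

Set $k=1$ in cases (c) and (d). Passing to a subsequence, we may assume that we are always in the same case, and that $k$ is constant or tends to infinity. Fix a prime $\ell > 100$, with $\ell > 2k$ if $k$ is constant, and let
\[
\K = \{ (k-i)j/2 \mid i \in \{0,1,2\},\ j \in \{1,2,4,\ell,2\ell\} \}.
\]
Passing to a subsequence again, we may assume the following for each of these fifteen expressions $\kappa$. Either $\kappa$ is never an integer in $[0,m]$, or it always is and $\min(\kappa,m-\kappa)$ is constant or tends to infinity. Fix an integer $D > \ell$ that exceeds all of these constants and satisfies $10 \cdot 2^{-D/12} < 1/(30\ell D)$.

\begin{lemma}\label{lem:choice}
For large $n$, there is a regular element $g \in X_\sigma x$ with a unique fixed point such that the following hold.
\begin{enumerate}
\item One cycle $\Gamma$ has length $\ell$, and all the others have length greater than $D$.
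\item In Case~S, $\Gamma$ is positive. Moreover, the number of negative cycles is even, except possibly for inner cosets of $\POm^\pm_{2m}(q)$.
\item Every $\pi$-invariant subset of $I$ whose size is in $\K$ is one of $\emptyset$, $\Gamma$, $I \setminus \Gamma$ and $I$.
\item There are at least three cycles, and some cycle has length not divisible by $\ell$.
\item If $T \neq \PSL_n(q)$, then $I \setminus \Gamma$ contains both a positive cycle and a negative cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u \in \WW$ uniformly at random. As $m \to \infty$, the numbers of cycles of lengths $1,2,3,\dots$ converge in distribution to independent Poisson variables with means $1,\frac{1}{2},\frac{1}{3},\dots$ (see \cite{AT}). Hence the probability of (i) tends to $\ell^{-1}\exp(-\sum_{j \leq D} 1/j)$. In Case~S, given $\pi$, the signs of the cycles are independent and uniform, subject to at most one parity condition. It follows that (i) and (ii) hold together with probability at least $1/(12\ell D)$ for large $m$. The same facts show that (iv) fails with probability $o(1)$, and that the probability that (i) holds and (v) fails is $o(1)$.

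By a lemma of {\L}uczak and Pyber \cite{LuP}, the probability that $\pi$ fixes a set of size $\kappa \leq m/2$ is $O(\kappa^{-1/100})$. Thus, with probability $1-o(1)$, there is no invariant set of size $\kappa$ for those $\kappa \in \K$ with $\min(\kappa,m-\kappa) \to \infty$. For the other $\kappa \in \K$, the conclusion of (iii) follows from (i).

Let $d_i$ be the length of the cycle containing $i$. This is uniformly distributed on $\{1,\dots,m\}$, so the sum $B = \sum_{d_i > D} 2^{-d_i/6}$ has expectation less than $10 \cdot 2^{-D/6}$. By Markov's inequality, the probability that $B > 2^{-D/12}$ is less than $1/(30\ell D)$. Altogether, for large $m$, the set $U_0$ of those $u$ that satisfy (i)--(v) and $B \leq 2^{-D/12}$ has density at least $1/(30\ell D)$ in $\WW$.

Let $u \in U_0$. The restriction of each root to $\bS$ is a difference of two distinct weights of $\V$, so it involves two indices $i,j \in I$ (possibly equal). We can assign the roots to the ordered pairs $(i,j)$ so that each pair receives at most six. By Lemma~\ref{lem:elements}, a root $a$ assigned to $(i,j)$ satisfies $|a|_\alpha \geq 2^{\max(d_i,d_j)/3} \geq 2^{(d_i+d_j)/6}$. Proposition~\ref{prop:count}(ii) gives
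\[
1-r(u) \leq 18\Big(\sum_{i \in I} 2^{-d_i/6}\Big)^2 \leq 18\big(\ell\, 2^{-\ell/6} + 2^{-D/12}\big)^2 < \tfrac{1}{2}.
\]
The conditions that define $U_0$ are invariant under conjugation of $u\tau$. By Proposition~\ref{prop:count}(i), the regular elements with type in $U_0$ make up a proportion at least $1/(60\ell D)$ of $X_\sigma x$. Since $\delta(Tx) \to 0$, Lemma~\ref{lem:unique} completes the proof.
\end{proof}

\subsection{Identifying the point stabiliser}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Let $g$ be as in Lemma~\ref{lem:choice}, in standard position, and let $H$ be the stabiliser of its fixed point. By Lemma~\ref{lem:normaliser}(i), $H$ contains the image of $s_\Delta$ for every cycle $\Delta$. These elements separate the weights of $\V$, so every subspace invariant under all of them has the form
\begin{equation}\label{eq:subspace}
Z \oplus \bigoplus_{\chi \in A} \V_\chi
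\end{equation}
for a subspace $Z \leq \V_0$ and a set $A$ of nonzero weights.

The structure that defines $H$ is preserved by $\sigma$ and $g$, and hence by $\alpha$ and $\beta$. This needs a word of explanation when $T$ is unitary. Then $\sigma$ acts on the subspaces of $\V$ as a duality, sending each subspace $U$ of $V$ to $U^\perp$, whereas $g$ acts semilinearly. So if $g$ fixes $U$, then the semilinear elements of $\<\sigma,g\>$ fix $U$, and the dualities interchange $U$ and $U^\perp$. For inner cosets, $\alpha$ is a duality that sends $\V_{\chi_i}$ to the sum of the weight spaces other than $\V_{\chi_{\pi(i)}}$. For outer cosets, $\alpha$ is semilinear, and $\beta$ is a duality that sends $\V_\chi$ to the sum of the weight spaces other than $\V_{-\chi}$.

We also recall how the type of a quadratic form is read off. If a $\sigma$-stable orthogonal space is the sum of singular lines $\V_{\pm\chi_i}$, then its $\F_q$-form has plus type if and only if $\theta^e$ makes an even number of sign changes on the corresponding weights. This holds whenever $\theta$ has an even number of negative cycles on them.

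\smallskip
\noindent\emph{\textbf{Case (a).} Subspace stabilisers.}

Write $U \otimes \overline{\F}_p$ as in \eqref{eq:subspace}, so $k-2 \leq |A| \leq k$. We claim that $A$ is empty. This is clear if $U$ is a nonsingular $1$-space in an orthogonal space, since the vectors of nonzero weight are singular. In the other cases, we define a $\pi$-invariant set $J \subseteq I$ as follows.

In Case~L, regard $A$ as a subset of $I$. If $\varepsilon=+$, take $J=A$. If $\varepsilon=-$, then $U^\perp$ corresponds to $I \setminus \pi(A)$ and $\pi^2(A)=A$, so we take $J = A \cup \pi(A)$. Here $J=A$ if $U$ is nondegenerate. If $U$ is totally singular, then $A \cap \pi(A) = \emptyset$, so $|J|=2k$ and all the cycles in $J$ are positive.

In Case~S, the set $A$ is $\theta$-invariant, and the nonzero weights of $U^\perp$ are those outside $-A$. Let $J$ be the set of indices of the weights in $A$. If $U$ is nondegenerate, then $A=-A$ and $|J| = |A|/2$. If $U$ is totally singular, then $A \cap -A = \emptyset$, so $|J|=|A|$ and all the cycles in $J$ are positive.

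In every case $|J| \in \K$, and $|J| \neq \ell$ for large $n$ by the choice of $\ell$. Moreover, either $|J| \leq m/2+1$, or $T \neq \PSL_n(q)$ and all the cycles in $J$ are positive. By parts (iii) and (v) of Lemma~\ref{lem:choice}, $J$ is empty, as claimed.

Thus $U \leq \V_0$. If $T = \PSU_{2m+1}(q)$, then $U$ is a nondegenerate $1$-space. If $T$ is orthogonal, then $\V_0^\perp$ has plus type by Lemma~\ref{lem:choice}(ii). For $T = \Omega_{2m+1}(q)$, this shows that $H$ has type $\Or_1(q) \times \Or^+_{2m}(q)$. For $T = \POm^-_{2m+2}(q)$, it shows that $\V_0$ has minus type, so $U$ is a minus-type $2$-space or a nonsingular $1$-space. These all appear in Table~\ref{tab:classical}.

\smallskip
\noindent\emph{\textbf{Case (b).} Decomposition stabilisers.}

Suppose that $s_\Delta$ has an orbit of length $j>1$ on the blocks. Since $s_\Delta$ is semisimple, $j$ is prime to $p$, and $s_\Delta$ has $j$ distinct eigenvalues whose ratios are $j$th roots of unity. Therefore, $j \leq 2|\Delta|+1 < 2^{|\Delta|/3}$, which contradicts Lemma~\ref{lem:elements}. So every block has the form \eqref{eq:subspace}.

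The blocks thus partition the nonzero weights. In Case~S, this partition is invariant under $\theta$ and under $\chi \mapsto -\chi$, because the form (or the duality $\beta$) pairs each block with a block. In both cases, taking indices gives a $\pi$-invariant partition of $I$, each of whose parts has size $k-i$ or $(k-i)/2$ for some $i \in \{0,1,2\}$.

Since $\ell$ is prime, $\Gamma$ meets either one part or $\ell$ parts of equal size. The union $J$ of these parts is $\pi$-invariant and $|J| \in \K$, so $J=I$ or $J=\Gamma$ by Lemma~\ref{lem:choice}(iii).

Suppose that $J=I$. If there are $\ell$ parts, then $\pi$ permutes them cyclically and every cycle has length divisible by $\ell$, contrary to Lemma~\ref{lem:choice}(iv). So there is one part. As $k \leq n/2$, we are in Case~S and the nonzero weights are partitioned into two sets $A$ and $-A$. If $\theta$ fixes $A$, then all the cycles are positive. If $\theta$ interchanges $A$ and $-A$, then the cycle $\Gamma$ of odd length is negative. Both conclusions contradict Lemma~\ref{lem:choice}.

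Hence $J=\Gamma$. For large $n$ no part has size $\ell$, so $\Gamma$ consists of $\ell$ parts of size one. At most two blocks meet $\V_0$, so for some $i \in \Gamma$, the block containing $\V_{\chi_i}$ is $\V_{\chi_i}$ or $\V_{\chi_i} \oplus \V_{-\chi_i}$. In particular, $k \leq 2$, and $k=1$ in Case~L. Now $\sigma$ preserves the set of weights indexed by $\Gamma$, up to sign, so no power of $\sigma$ is transitive on the blocks. Therefore, $H$ is not a field extension subgroup. It follows that the blocks are defined over the field of $V$, and that they are nondegenerate and pairwise isometric if $T \neq \PSL_n(q)$.

Assume that $k=1$. If $T = \PSL_n(q)$, then $H$ has type $\GL_1(q) \wr S_n$. Otherwise, each $\V_{\chi_i}$ is a nondegenerate line in $V$. This forces $T$ to be unitary and $\theta^e\chi_i = -\chi_i$ for all $i$, which is impossible as there is a positive cycle.

Assume that $k=2$. If $T$ is unitary or symplectic, then $H$ has type $\GU_2(q) \wr S_m$ or $\Sp_2(q) \wr S_m$. If $T$ is orthogonal, then $\theta^e\chi_i = \chi_i$ for $i \in \Gamma$, as $\Gamma$ is positive. So the blocks have plus type, $T = \POm^+_{2m}(q)$ and $H$ has type $\Or^+_2(q) \wr S_m$.

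\smallskip
\noindent\emph{\textbf{Case (c).} Form stabilisers.}

First assume that $T = \Sp_{2m}(q)$. The quadratic form is invariant under every $s_\Delta$, so all weight vectors are singular. By Lemma~\ref{lem:choice}(ii), $H$ has type $\Or^+_{2m}(q)$.

Now assume that $T = \PSL^\varepsilon_n(q)$. The only repeated eigenvalue of $s_\Delta$ is $1$, so $s_\Delta$ is an isometry of the form, rather than just a similarity. In Case~L this contradicts Lemma~\ref{lem:elements}(iii). Hence $T$ is unitary and the coset is outer. The form pairs $\V_\chi$ only with $\V_{-\chi}$, so it is invariant under $\bS$, and $\bS_\sigma$ fixes the fixed point of $g$. If $q$ is even, then $H$ has type $\Sp_n(q)$, as in Table~\ref{tab:classical}.

Suppose that $q$ is odd. Since there are at least three cycles, there is a nonempty proper $\pi$-invariant set $J \subset I$ of even size. Let $z$ act as $\sqrt{-1}$ on $\V_J = \bigoplus_{i \in J} (\V_{\chi_i} \oplus \V_{-\chi_i})$ and trivially on the other weight spaces. Then $\det z = 1$, so $z \in \bT$. Moreover, $z^2 \in \bS$, and both $\alpha$ and $\beta$ raise $z$ to an odd power. Therefore, $[z,\sigma]$ and $[z,g]$ lie in $\bS$. By the Lang--Steinberg theorem, $zs \in X_\sigma$ for some $s \in \bS$, and by Lemma~\ref{lem:normaliser}(ii), the image of $zs$ lies in $H$. However, $zs$ multiplies the form by $-1$ on $\V_J$ and by $1$ on the remaining weight spaces, which is a contradiction.

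\smallskip
\noindent\emph{\textbf{Case (d).} The remaining subgroups.}

The element $s_\Gamma$ is not scalar, it has a simple eigenvalue, and its $1$-eigenspace has codimension at most $2\ell$. Suppose that $s_\Gamma = y_1 \otimes y_2$ on a nontrivial tensor decomposition of $\V$. If $y_1$ or $y_2$ is scalar, then $s_\Gamma$ has no simple eigenvalue. Otherwise, all its eigenspaces have codimension at least $\sqrt{n}$. So $H$ is not a tensor product subgroup.

For the other subgroups in (d), we apply a theorem of Guralnick and Saxl \cite[Theorem~7.1]{GS}. For $n>10$, it shows that every eigenspace of a nontrivial element of $H \cap T$ has codimension greater than $\sqrt{n}/2$, unless $H$ has alternating socle and $V$ is the fully deleted permutation module. In this last case, $q=p$ and $T$ is symplectic or orthogonal, so $|G:T| \leq 8$, contrary to \eqref{eq:index}. Therefore, case~(d) does not arise.
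\end{proof}

\begin{lemma}\label{lem:table}
For each row of Table~\ref{tab:classical}, some $\Aut(T)$-conjugate of $H \cap T$ contains $N^*$ and is normalised by $\varphi$.
\end{lemma}

\begin{proof}
The subgroups of $T$ in any one row are conjugate in $\Aut(T)$ (see \cite[Chapter~4]{KL}). Take weights with respect to $C_{\bT}(\gamma)$, which is normalised by $N$ and $\varphi$. In eight of the rows, $H \cap T$ is the stabiliser of the set of weight lines, the set of planes $\V_\chi \oplus \V_{-\chi}$, the space $\V_0$, or the quadratic form for which all weight vectors are singular. These structures are preserved by $N$ and $\varphi$.

If $T = \PSU_{2m}(q)$ with $q$ even, then the kernel in Lemma~\ref{lem:weyl}(ii) is trivial for $\rho=\gamma$, so $N^*$ lies in $C_T(\gamma) = \Sp_{2m}(q)$. If $T = \POm^-_{2m}(q)$, then $\gamma$ is induced by the reflection in a nonsingular vector $v \in \V_0$. As $C_{\bT}(\gamma)$ acts trivially on $\V_0$, the group $N^*$ commutes with this reflection on $\V_0$, so it fixes $\<v\>$. Both of these subgroups are normalised by $\varphi$, since $\varphi$ commutes with $\gamma$.
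\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:classical}]
If Theorem~\ref{thm:classical} were false, then there would be a sequence contradicting Proposition~\ref{prop:classical}. If Theorem~\ref{thm:main} were false, then there would be a sequence of groups with $\delta(G) \to 0$, none of which satisfies (i), (ii) or (iii). By \eqref{eq:index}, we may assume that all the socles have Lie type, and that their ranks are bounded or tend to infinity. The first possibility contradicts Proposition~\ref{prop:bounded}. The second contradicts Proposition~\ref{prop:classical} and Lemma~\ref{lem:table}.
\end{proof}

\section{Groups with few derangements}\label{s:examples}

In this final section, we show that all three cases of Theorem~\ref{thm:main} occur. We begin by recalling the standard construction (compare \cite{FG03,GMS}).

\begin{example}\label{ex:subfield}
Let $\lambda \in \Sigma$ be a Steinberg endomorphism, and let $r$ be a prime that does not divide $|X_\lambda|$ and exceeds $3$. Take $\sigma = \lambda^r$ and $G = \<T,\lambda\>$. By the order formula for $T$ and Fermat's little theorem, $r$ does not divide $|T|$. Hence every element of $G \setminus T$ has a power that generates a Sylow $r$-subgroup, so it is conjugate to an element of $C_G(\lambda)$. Therefore, $\delta(G) \leq 1/r$ whenever $H$ contains $C_G(\lambda)$. This gives subfield subgroups for every Lie type. If $X_\lambda$ is $\PSL_2(2)$ or ${}^2B_2(2)$, then it gives the subgroups in Theorem~\ref{thm:main}(iii).
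\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $M = N_X(C_{\bT}(\gamma)\gamma)$ and $\WW = M/C_{\bT}(\gamma)$, and let $t$ be the order of $\gamma$. By Lemma~\ref{lem:weyl}(ii), we can choose $w$, depending only on the root system, to be a multiple of both $t$ and $2|\WW|$. The cosets of $T$ in $G$ are $T\xi^j$ for $1 \leq j \leq tE$.

Fix $x = \xi^j$. Then $e = E/\gcd(E,j)$ and $q_0 \geq q^{1/E}$. Assume that $w$ divides $e$. The element $\rho$ acts as $\gamma^{\pm j/\gcd(E,j)}$, and this exponent is prime to $e$ and hence to $t$. Thus $\rho$ acts as a generator of $\<\gamma\>$, so $M$ and $\WW$ are the groups from Section~\ref{s:shintani}. Note that $\rho$ centralises $\WW$ by definition, and $\tau^2$ centralises $\WW$ by Lemma~\ref{lem:weyl}(iii) (or, if $\xi$ is a power of $\psi$, because $\psi^2 = \varphi$ centralises $\WW = W$).

Let $g \in X_\sigma x$ be regular of type $u$. Then $\<\sigma,g\>$ is $X$-conjugate to a complement $\<\alpha,\beta\>$ with $\alpha \in u\tau$ and $\beta \in \bS\rho$. Since $(u\tau)^2 \in \WW\tau^2$ and $|\WW|$ divides $e/2$, we have $\alpha^e \in \bS\tau^e$. Therefore, the element of $\<\alpha,\beta\>$ in $X\sigma$ lies in $\bS\sigma$. By the Lang--Steinberg theorem in $\bS$, we may assume that it is $\sigma$. The element of $\<\alpha,\beta\>$ in $Xx$ then lies in $M_\sigma x$, and by Theorem~\ref{thm:shintani}, it is $X_\sigma$-conjugate to $g$. Hence the image of $g$ in $G$ is conjugate to an element of $N^*\xi^j$, so it has a fixed point. Proposition~\ref{prop:count} now gives
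\[
\delta(Tx) \leq \frac{C}{q_0-1} \leq \frac{C}{q^{1/E}-1}.
\]

It remains to count the other cosets. Assume that $w$ does not divide $e$. Since $w^{k+1}$ divides $E$, there is a prime divisor $r$ of $w$ such that $r^{k+1}$ divides $j$. The proportion of such $j$ is at most
\[
\sum_{r \text{ prime}} r^{-k-1} \leq 2^{1-k}\sum_{r \text{ prime}} r^{-2} < 2^{-k}.
\]
Averaging over the cosets of $T$ completes the proof.
\end{proof}

\end{document}
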